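\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\R{\mathbb{R}}
\def\hb{\hbar}
\def\eps{\epsilon}
\def\lam{\lambda}
\def\om{\omega}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\Oh{\mathcal{O}(\hbar^\infty)}
\def\la{\langle}
\def\ra{\rangle}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[The range of validity of barrier-top asymptotics]{The Weber normal form to all orders and the range of validity of barrier-top asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider semiclassical scattering on the line near the nondegenerate global maximum of a smooth potential. We obtain the transmission coefficient up to a factor $1+O(\hb^\infty)$, uniformly across the top of the barrier and with all energy derivatives. This gives the optimal error in a theorem of Costin, Park and Schlag. We then determine how far above the barrier the corresponding formula for the reflection coefficient holds. The range is of order $\hb\log(1/\hb)$ in the $C^\infty$ class. It is $c\,\hb^{(2s-2)/(2s-1)}$ in the Gevrey class of order $s$, and we find the sharp constant $c$. It is independent of $\hb$ if and only if the potential is analytic and bounded in a strip.
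\end{abstract}

\section{Introduction}

We study the scattering matrix of the equation
\begin{equation}\label{eq}
-\hb^2\psi''(x)+V(x)\psi(x)=E\psi(x),\qquad x\in\R,
\end{equation}
for $E$ close to $\max V$. A real potential $V\in C^\infty(\R)$ is called \emph{admissible} if
\begin{itemize}
\item $V(x)=1-x^2+v_3x^3+v_4x^4+O(x^5)$ near $0$, and $V(x)<1$ for $x\ne0$;
\item for some $\rho>0$ and all $k\ge0$,
\begin{equation}\label{symb}
|V^{(k)}(x)|\le C_k\la x\ra^{-1-\rho-k}.
\end{equation}
\end{itemize}
Let $f$ and $g$ be the solutions asymptotic to $e^{i\sqrt E x/\hb}$ at $+\infty$ and at $-\infty$, respectively. The transmission coefficient $\cS_{11}$ and the reflection coefficient $\cS_{21}$ are defined by $\cS_{11}f=g+\cS_{21}\bar g$. They determine the scattering matrix.

Near the top of the barrier two turning points coalesce, and the model is Weber's equation. Olver \cite{Ol1} proved uniform approximations of the solutions in this situation. For analytic potentials the scattering matrix was computed by Ramond \cite{Ra} (see also \cite{FR}), the formal reduction to Weber's equation is in \cite{AKT}, and Dunster \cite{Du} gave complete expansions of the solutions. For smooth potentials, the microlocal normal form of Colin de Verdi\`ere and Parisse \cite{CP} yields the connection matrix to all orders, with an \emph{additive} error $O(\hb^\infty)$. Sussman \cite{Su} obtained full expansions at a fixed transition point.

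An additive error of this size says nothing about an exponentially small coefficient. Motivated by the dispersive estimates of \cite{DSS}, Costin, Park and Schlag \cite{CPS} sought \emph{relative} errors that can be differentiated in $E$. Their Theorem~1 gives the relative error $O(\hb\log\hb)$ for $|E-1|\lesssim\hb$ and $O(\hb/|E-1|)$ for $|E-1|\gg\hb$, with a loss of $\hb^{-1}$ for each derivative. (We refer to the arXiv version. Its statement assumes only $V\in L^1$ at infinity, but its proof uses \eqref{symb}; see \cite[\S3.8]{CPS}.) We find the optimal errors, extend the formulas to all orders, and determine where they hold.

Given real numbers $\beta,J_+,J_-$, put $a=\beta/(2\hb)$ and
\begin{equation}\label{SW}
\begin{aligned}
\cS_{W,11}&=\frac{1}{\sqrt{2\pi}}\,\Gamma\big(\tfrac12+ia\big)\,e^{-\pi a/2}\,(\hb/2)^{ia}\,e^{i(J_++J_-)/\hb},\\
\cS_{W,21}&=-i\,e^{\pi a}\,e^{i(J_--J_+)/\hb}\,\cS_{W,11}.
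\end{aligned}
\end{equation}
Note that $|\cS_{W,11}|^{-2}=1+e^{2\pi a}$. We write $e=\Oh$, and call $e$ \emph{negligible}, if $|\partial_E^ke|\le C_{k,N}\hb^N$ for all $k$ and $N$.

\begin{Theorem}\label{T1}
Let $V$ be admissible. There are $\delta,\hb_0>0$ and real $C^\infty$ functions $\beta,J_\pm$ of $(E,\hb^2)\in[1-\delta,1+\delta]\times[0,\hb_0^2]$ with the following properties.

{\bf 1.} Uniformly for $|E-1|\le\delta$,
\[
\cS_{11}=\cS_{W,11}\,(1+\Oh),\qquad \cS_{21}=\cS_{W,21}+\Oh .
\]

{\bf 2.} For every $M>0$, uniformly for $1-\delta\le E\le 1+M\hb\log(1/\hb)$,
\begin{equation}\label{mult}
\cS_{21}=\cS_{W,21}\,(1+\Oh).
\end{equation}

{\bf 3.} We have $\beta=\beta_0(E)+\hb^2\beta_1(E)+O(\hb^4)$, where
\[
\beta_0=1-E+O((1-E)^2),\qquad \beta_1(1)=-\frac{7v_3^2+12v_4}{32}.
\]
For $E\le1$ we have $\beta_0=\frac2\pi\int_{b_-}^{b_+}\sqrt{V-E}\,dx$, where $b_-\le b_+$ are the turning points. Moreover
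\begin{equation}\label{J0}
J_\pm\big|_{\hb=0}=\pm\int_{b_\pm}^{\pm\infty}\big(\sqrt{E-V}-\sqrt E\big)\,dx\mp b_\pm\sqrt E+\frac{\beta_0}4\Big(1+\log\frac4{|\beta_0|}\Big).
\end{equation}
For $E>1$, \eqref{J0} holds with $b_\pm=\xi_0(0,E)$, where $\xi_0$ is defined in \S\ref{sec:LT}.
\end{Theorem}

Let $\cS^0_{11},\cS^0_{21}$ be given by \eqref{SW} with $\beta,J_\pm$ replaced by their values at $\hb=0$. By \eqref{J0}, these are the main terms of \cite{CPS}.

\begin{Corollary}\label{Cor}
Put $d=\hb+|E-1|$ and write $\cS_{11}=\cS^0_{11}(1+e)$. For $|E-1|\le\delta$,
\[
e=-i\,\frac{7v_3^2+12v_4}{64}\,\hb\log d+O(\hb),\qquad |\partial_E^ke|\le C_k\,\hb\,d^{-k}\quad(k\ge1),
\]
and $|1+e|=1+O(\hb)$. The same is true for $\cS_{21}$ wherever \eqref{mult} holds.
\end{Corollary}

Thus $\hb/|E-1|$ improves to $\hb\log(1/|E-1|)$. The logarithm affects only the phase, and it is present exactly when $7v_3^2+12v_4\ne0$.

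Farther above the barrier, $|\cS_{W,21}|\approx e^{-\pi(E-1)/(2\hb)}$ has to compete with the reflection caused by the high frequencies of $V$. We measure these by the condition
\begin{equation}\label{hat}
|\widehat V(\zeta)|\le Ce^{-\om(|\zeta|)},\qquad \widehat V(\zeta)=\int V(x)e^{-ix\zeta}\,dx.
\end{equation}
A \emph{weight} is a positive nondecreasing function $\om$ on $(0,\infty)$ such that $\om(t)/\log t\to\infty$ as $t\to\infty$ and $t^{-\theta}\om(t)$ is nonincreasing for some $\theta\in(0,1)$. For $E>1$ set
\[
G(m)=2\int_0^m\sqrt{1-s^2}\,ds,\qquad
\Lambda(E,\hb)=\frac{\hb}{E-1}\,\inf_{0<m\le1}\frac{\om\big(2m\sqrt{E-1}/\hb\big)}{G(m)} .
\]
Our main result is that $\Lambda=1$ is the exact threshold.

\begin{Theorem}\label{T2}
Let $\om$ be a weight and let $\nu>0$.

{\bf 1.} If $V$ is admissible and satisfies \eqref{hat}, then \eqref{mult} holds uniformly in the region $E>1$, $\Lambda\ge1+\nu$.

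{\bf 2.} Let $(E_j,\hb_j)\to(1,0)$ with $E_j>1$ and $\Lambda(E_j,\hb_j)\le1-\nu$. Then there is an admissible $V$ satisfying \eqref{hat} such that $|\cS_{21}/\cS_{W,21}|\to\infty$ along a subsequence.

{\bf 3.} Let $(E_j,\hb_j)\to(1,0)$ with $(E_j-1)/(\hb_j\log(1/\hb_j))\to\infty$. Then there is an admissible $V$ such that $|\cS_{21}/\cS_{W,21}|\to\infty$ along a subsequence.
\end{Theorem}

Part 3 says that the range in Theorem~\ref{T1} is optimal in the $C^\infty$ class. The Gevrey class of order $s>1$ corresponds to $\om(t)=\kappa t^{1/s}$, and then the threshold is
\[
E-1=\Big(\frac{2^{1/s}\kappa}{M_s}\Big)^{\frac{2s}{2s-1}}\,\hb^{\frac{2s-2}{2s-1}},\qquad M_s=\max_{0<m\le1}\frac{G(m)}{m^{1/s}} .
\]
Finally, we characterize the potentials for which the range does not shrink.

\begin{Theorem}\label{T3}
For an admissible $V$ the following are equivalent.

{\bf 1.} $V$ has a bounded holomorphic extension to a strip around $\R$.

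{\bf 2.} One can choose $\delta,\beta,J_\pm$ in Theorem~\ref{T1} so that \eqref{mult} holds uniformly for $|E-1|\le\delta$.

{\bf 3.} There are $E>1$ and $c,C>0$ with $|\cS_{21}(E,\hb)|\le Ce^{-c/\hb}$ for all small $\hb$.
\end{Theorem}

This corrects part 3 of \cite[Theorem 1]{CPS}, which asserts a relative error bound for $\cS_{21}$ on a fixed interval above the barrier for all smooth $V$. Such a bound implies statement 3 of Theorem~\ref{T3}. It therefore fails for every admissible $V$ of compact support, for example. The connection matrix is obtained in \cite{CPS} in the form $(I+o(1))\mathcal M_0(I+o(1))$, which does not control its small entries in relative terms.

That above-barrier reflection depends on the smoothness of $V$ is well known; see Berry \cite{Be} for an analysis at fixed energy. The implication 1$\Rightarrow$2 in Theorem~\ref{T3} refines the results of \cite{Ra,FR}. Approximation of a potential by analytic ones in shrinking domains is a familiar device, used for instance in \cite{MRS}. The size $\exp(-c\hb^{-1/(2s-1)})$ that $\cS_{21}$ has at the Gevrey threshold also occurs for remainders in the calculus of \cite{HLSZ}. To our knowledge the threshold $\Lambda=1$ and the characterization in Theorem~\ref{T3} are new. We do not treat the curve $\Lambda=1$ itself, or functions such as $\om(t)=t/\log t$ that lie between the Gevrey and analytic classes.

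The normal form is stated in \S\ref{sec:LT} and constructed in \S\ref{sec:PfLT}. In \S\S\ref{sec:Sc}--\ref{sec:PfSc} we compare \eqref{eq} with Weber's equation, both on the real axis and on a line through a complex turning point. This proves Theorem~\ref{T1}. Theorems~\ref{T3} and~\ref{T2} are proved in \S\ref{sec:An} and \S\ref{sec:Th}. The appendix records the connection formula for Weber functions.

\section{The Liouville transformation to all orders}\label{sec:LT}

Let $\{\xi,y\}=\xi'''/\xi'-\frac32(\xi''/\xi')^2$ denote the Schwarzian derivative.

\begin{Proposition}\label{NF}
Let $V$ be admissible. There are $y_0,\delta,\hb_0>0$ and real smooth functions $\beta(E,\hb^2)$ and $\xi(y,E,\hb^2)$, defined for $|y|\le2y_0$, $|E-1|\le\delta$, $\hb\le\hb_0$, such that $\xi'=\partial_y\xi>0$ and
\begin{equation}\label{nf}
\xi'^2\,(E-V(\xi))+\frac{\hb^2}2\{\xi,y\}=y^2-\beta+R,
\end{equation}
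where $R$ and all its $y$-derivatives are negligible. The function $\beta$ is as in part 3 of Theorem~\ref{T1}, and $\xi_0=\xi|_{\hb=0}$ satisfies $\xi_0(0,1)=0$.

If $V$ is analytic near $0$, then $\xi$ can be chosen holomorphic in the complex disc $|y|\le2y_0$, with all of its derivatives bounded and with $R$ negligible there.
\end{Proposition}

The case $\hb=0$ is \cite[Proposition 1]{CPS}; we include a short proof of it. We shrink $\delta$ and $\hb_0$ whenever convenient. In particular, $|\beta|\le y_0^2/8$, and $E-V$ has a positive lower bound outside $\xi([-y_0/2,y_0/2])$.

If $\psi$ solves \eqref{eq}, then $F=\xi'^{-1/2}\,\psi\circ\xi$ solves
\begin{equation}\label{pert}
\hb^2F''+(Q+R)F=0,\qquad Q=y^2-\beta .
\end{equation}
This substitution preserves Wronskians.

\section{Proof of Proposition \ref{NF}}\label{sec:PfLT}

\subsection{The linearized equation}
Put $Lu=(y^2-\beta)\,\partial_yu+yu$. As in the isochore Morse lemma \cite{CV}, we treat Taylor series and flat functions separately.

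\begin{Lemma}\label{coh}
Let $v(y,\beta)$ be smooth on a closed rectangle centered at the origin. Then $v=Lu+c$ with $u(y,\beta)$ and $c(\beta)$ smooth, and real if $v$ is real. If $v$ is holomorphic on $\{|y|<r,\ |\beta|<r^2\}$, then $u$ and $c$ can be chosen holomorphic on the same set. In both cases $c(0)=v(0,0)$ and $u(0,0)=\partial_yv(0,0)$.
\end{Lemma}

\begin{proof}
The last assertion follows by evaluating the equation and its $y$-derivative at the origin.

Since $L(y^{m-1})=my^m-(m-1)\beta y^{m-2}$, we have $y^m=Lu_m+c_m\beta^{m/2}$, where $u_0=c_1=0$, $u_1=c_0=1$ and
\[
u_m=\tfrac1m\,y^{m-1}+\tfrac{m-1}m\,\beta u_{m-2},\qquad c_m=\tfrac{m-1}m\,c_{m-2}.
\]
By induction, $c_m=0$ for odd $m$, $|c_m|\le1$, and $|u_m|\le s^{m-1}$ for $|y|\le s$, $|\beta|\le s^2$. Expanding $v$ in powers of $y$ now settles the holomorphic case.

In the smooth case the same formulas solve the equation in formal power series. By Borel's lemma we may therefore assume that $v\in C_c^\infty(\R^2)$ vanishes to infinite order at the origin.

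Suppose first that $v$ is supported in $\frac1{16}\le y^4+\beta^2\le16$. Let $c(\beta)=0$ for $\beta\le0$, let $y_*=\operatorname{sgn}(y)\sqrt{\max(\beta,0)}$, and put
\[
c(\beta)=\frac1\pi\int_{-\sqrt\beta}^{\sqrt\beta}\frac{v(s,\beta)}{\sqrt{\beta-s^2}}\,ds\quad(\beta>0),\qquad
u=\frac{\operatorname{sgn}Q}{|Q|^{1/2}}\int_{y_*}^y\frac{v(s,\beta)-c(\beta)}{|s^2-\beta|^{1/2}}\,ds .
\]
Then $Lu+c=v$ where $Q\ne0$. We check that $u$ is smooth. For $|\beta|\le\frac18$ we have $c=0$, and $v=u=0$ for $|y|\le\frac25$. So $u$ is smooth in this band, and clearly also for $\beta<0$. For $\beta>0$, the choice of $c$ allows either root of $Q$ as the lower limit when $|y|<\sqrt\beta$. The substitution $s=y_*+\tau(y-y_*)$ shows smoothness at the roots. Finally, $u$ and $c$ vanish for $|\beta|\ge4$, and $u$ and its derivatives are $O(|y|^{-1}\log|y|)$ for large $y$. Hence $\|u\|_{C^k}+\|c\|_{C^k}\le C_k\|v\|_{C^k}$.

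A general flat $v$ can be written as $\sum_{l\ge l_0}v^l(2^ly,4^l\beta)$, with $v^l$ supported as above and $\|v^l\|_{C^k}=O(2^{-lN})$ for all $k,N$. If $v^l=Lu^l+c^l$, then $u=\sum2^lu^l(2^ly,4^l\beta)$ and $c=\sum c^l(4^l\beta)$ converge in $C^\infty$ and solve the equation.
\end{proof}

\subsection{The leading term}
Let $\alpha=1-E$. By the Morse lemma there is a coordinate $z$ with $V(x(z))=1-z^2$, and $h=dx/dz$ satisfies $h(0)=1$. We must solve
\[
(z^2-\alpha)\,h(z)^2\,(\partial_yz)^2=y^2-\beta .
\]
We use Moser's deformation method \cite{Mo}, with $h_\tau=1+\tau(h-1)$ for $0\le\tau\le1$. Lemma~\ref{coh}, in the variables $(z,\alpha)$, gives
\[
h-1=Lu_1+c_1,\qquad (z^2-\alpha)(h-1)=Lu_2+c_2,
\]
where $c_1,c_2,u_2$ vanish at the origin. Put $Y=2c_2/(1+\tau c_1)$ and $X=(\frac12\tau Yu_1-u_2)/h_\tau$. Then
\begin{equation}\label{moser}
L(h_\tau X)-\tfrac12Yh_\tau+(z^2-\alpha)(h-1)=0 .
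\end{equation}
Solve $\dot z=X$, $\dot\alpha=Y$ with initial data $(y,\beta)$. The origin is an equilibrium, so the flow exists near it up to $\tau=1$. Since $Y$ does not depend on $z$, $\alpha$ does not depend on $y$. The $\tau$-derivative of $(z^2-\alpha)h_\tau(z)^2(\partial_yz)^2$ is $2h_\tau(\partial_yz)^2$ times the left side of \eqref{moser}, so it vanishes.

At $\tau=1$ we obtain $\xi_0=x(z)$, and the inverse of $\beta\mapsto\alpha$ defines $\beta_0(E)$. Thus
\begin{equation}\label{eik}
\xi_0'^2\,(E-V(\xi_0))=y^2-\beta_0 .
\end{equation}
Both functions are analytic if $V$ is. For $E=1$, comparison of Taylor coefficients gives
\begin{equation}\label{tay}
\xi_0=y+\frac{v_3}6\,y^2+\Big(\frac{v_4}8+\frac{29v_3^2}{288}\Big)y^3+O(y^4).
\end{equation}
Setting $y=0$ in \eqref{eik} yields $\beta_0=\alpha+O(\alpha^2)$. For $E<1$, the substitution $x=\xi_0(y)$ gives $\int_{b_-}^{b_+}\sqrt{V-E}\,dx=\pi\beta_0/2$.

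\subsection{The higher order terms}
Use $\beta_0$ as the parameter in place of $E$. Suppose that \eqref{nf} holds with $R=\hb^{2j}R_j+O(\hb^{2j+2})$, where $j\ge1$. Add $\hb^{2j}\xi_0'u$ to $\xi$ and $\hb^{2j}\beta_j$ to $\beta$. By \eqref{eik}, this replaces $R_j$ by $R_j+2Lu+\beta_j$, and Lemma~\ref{coh} lets us make this zero. The domain does not shrink from one step to the next. Borel summation in $\hb^2$, which preserves holomorphy in $y$ on a slightly smaller disc, gives $\xi$ and $\beta$.

Since $R_1=\frac12\{\xi_0,y\}$, we have $\beta_1(1)=-\frac12\{\xi_0,y\}$ at $y=0$, $E=1$. By \eqref{tay} this equals $-(7v_3^2+12v_4)/32$. \qed

\section{Scattering theory of \eqref{eq}: comparison with Weber's equation}\label{sec:Sc}

With $W[u,v]=uv'-u'v$, we have
\begin{equation}\label{wr}
\frac1{\cS_{11}}=\frac{\hb\,W[\bar g,f]}{2i\sqrt E},\qquad \cR:=\frac{\cS_{21}}{\cS_{11}}=\frac{\hb\,W[f,g]}{2i\sqrt E}.
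\end{equation}
We write $\cR[U]$ for the last expression when the potential is $U$, which may be complex. We also put $\cR_W=\cS_{W,21}/\cS_{W,11}$, so that $|\cR_W|=e^{\pi a}$.

\subsection{The setting}
We need to allow slight modifications of $V$ and $\xi$. Let $\eta\ge0$ be small, and let $K\ge1$ be a constant, depending only on $V$, which is fixed in \S\ref{outer}. We call $(U,\xi)$ an \emph{approximation of width $\eta$} if the following hold with uniform constants.
\begin{enumerate}
\item[(a)] On the real axis $U$ and $\xi$ are real. They differ from $V$ and from the map of Proposition~\ref{NF} by $O(\hb^\infty)$, in the Schwartz topology and in all $C^k$ norms in $(y,E)$, respectively.
\item[(b)] $U$ is holomorphic and satisfies \eqref{symb} in the strip $|\Im z|\le K\eta$.
\item[(c)] On the rectangle $|\Re y|\le y_0$, $|\Im y|\le\eta$, the map $\xi$ is holomorphic with bounded derivatives in $(y,E)$. There \eqref{nf} holds with $U$ in place of $V$, and $R$ is negligible with all its derivatives.
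\end{enumerate}
For $\eta=0$ no holomorphy is required. The choice of $U$, $\xi$, $\eta$ may depend on $\hb$ and on the energy at which an estimate is evaluated. It is held fixed when we differentiate in $E$.

Let $f,g$ be the Jost solutions for $U$, and put
\[
F_+=E^{-1/4}e^{iJ_+/\hb}\,\xi'^{-1/2}f\circ\xi,\qquad F_-=E^{-1/4}e^{-iJ_-/\hb}\,\xi'^{-1/2}g\circ\xi .
\]
These functions solve \eqref{pert}. Let $w_+$ be the solution of $\hb^2w''+Qw=0$ with $w_+\sim y^{-1/2-ia}e^{iy^2/(2\hb)}$ as $y\to+\infty$, and let $w_-(y)=\overline{w_+(-\bar y)}$. The leading phase of $w_+$ is
\begin{equation}\label{Phi0}
\Phi_0(y)=\int_{\sqrt{\max(\beta,0)}}^y\sqrt{s^2-\beta}\,ds+\frac\beta4\Big(1+\log\frac4{|\beta|}\Big).
\end{equation}
The constant is chosen so that $\Phi_0(y)-\frac12y^2+\frac12\beta\log y\to0$ as $y\to+\infty$.

\subsection{The outer and the inner region}

\begin{Lemma}\label{match}
There are functions $J_\pm$ as in Theorem~\ref{T1}, satisfying \eqref{J0}, such that for every approximation of width $\eta$
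\[
F_\pm=w_\pm\,(1+e_\pm),\qquad\text{with $e_\pm$ and $e_\pm'$ negligible at } y=\pm y_0+i\eta .
\]
At these points, each $E$-derivative of $w_\pm$ and $w_\pm'$ is bounded by a power of $\hb^{-1}$ times $e^{-\Im\Phi_0(y_0+i\eta)/\hb}$.
\end{Lemma}

\begin{Lemma}\label{prop}
Let $T$ be the matrix which carries the Cauchy data $(F,\hb F')$ of \eqref{pert} from $y_0+i\eta$ to $-y_0+i\eta$. Let $T_0$ be this matrix for $R=0$, and put
\[
D=\int_{-y_0}^{y_0}\big|\Im\sqrt{Q(s+i\eta)}\big|\,ds .
\]
Then $\|\partial_E^kT_0\|\le C_k\hb^{-C_k}e^{D/\hb}$ and $\|\partial_E^k(T-T_0)\|\le C_{k,N}\hb^Ne^{D/\hb}$ for all $k,N$.
\end{Lemma}

Both lemmas are proved in \S\ref{sec:PfSc}.

\subsection{The scattering matrix}

\begin{Proposition}\label{comp}
Let $(U,\xi)$ be an approximation of width $\eta$.

{\rm(i)} If $\eta=0$, then for the potential $U$
\[
\cS_{11}=\cS_{W,11}(1+\Oh),\qquad \cS_{21}=\cS_{W,21}+\Oh .
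\]

{\rm(ii)} If $\beta<0$ and $\eta=\sqrt{-\beta}$, then $\cR[U]=\cR_W(1+\Oh)$.
\end{Proposition}

\begin{proof}
By \eqref{wr} and the appendix,
\begin{align*}
\tfrac\hb{2i}W[F_+,F_-]&=e^{i(J_+-J_-)/\hb}\,\cR[U],&\tfrac\hb{2i}W[w_+,w_-]&=e^{i(J_+-J_-)/\hb}\,\cR_W,\\
\tfrac\hb{2i}W[\bar F_-,F_+]&=e^{i(J_++J_-)/\hb}/\cS_{11},&\tfrac\hb{2i}W[\bar w_-,w_+]&=e^{i(J_++J_-)/\hb}/\cS_{W,11}.
\end{align*}
The second line is used only for $\eta=0$. Evaluate the Wronskians at $-y_0+i\eta$, transporting the data of $F_+$ and $w_+$ by $T$ and $T_0$. By Lemmas~\ref{match} and~\ref{prop}, the two Wronskians in each line differ by a quantity all of whose $E$-derivatives are
\begin{equation}\label{err}
O(\hb^\infty)\,\exp\big(\big[D-2\Im\Phi_0(y_0+i\eta)\big]/\hb\big).
\end{equation}
Also, all derivatives of $\log\cS_{W,11}$ and $\log\cR_W$ are bounded by powers of $\hb^{-1}$.

If $\eta=0$, then $\Phi_0(y_0)$ is real and $D=\frac\pi2\max(\beta,0)$. The exponential in \eqref{err} is then $\max(1,e^{\pi a})$, which is comparable to $|\cS_{W,11}|^{-1}$. This gives (i).

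If $\eta=\sqrt{-\beta}$, then $\Im Q(s+i\eta)=2s\eta$, so $\Im\Phi_0(s+i\eta)$ increases for $s>0$. By symmetry, $D=2\Im\Phi_0(y_0+i\eta)-2\Im\Phi_0(i\eta)$. Since
\[
\Im\Phi_0(i\eta)=\int_0^\eta\sqrt{\eta^2-s^2}\,ds=\pi\eta^2/4,
\]
the exponential in \eqref{err} equals $e^{\pi a}=|\cR_W|$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Part 1 is Proposition~\ref{comp}(i) with $U=V$. In the range of part 2, $|\cS_{W,21}|$ is bounded below by a power of $\hb$, so part 2 follows from part 1. Part 3 is contained in Proposition~\ref{NF} and Lemma~\ref{match}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Let $\Psi=\Gamma'/\Gamma$ and $a_\tau=(\beta_0+\tau(\beta-\beta_0))/(2\hb)$. By \eqref{SW},
\[
\log\frac{\cS_{W,11}}{\cS^0_{11}}=i\,\frac{\beta-\beta_0}{2\hb}\int_0^1\Big(\Psi\big(\tfrac12+ia_\tau\big)+\log\hb\Big)\,d\tau+\hb\, b,
\]
where $b$ is bounded with all its $E$-derivatives. The same holds for $\cS_{W,21}/\cS^0_{21}$.

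Now $\hb\la a_\tau\ra$ is comparable to $d$. For real $s$ we have $\Psi(\frac12+is)=\log\la s\ra+O(1)$ and $\Psi^{(j)}(\frac12+is)=O(\la s\ra^{-j})$ for $j\ge1$. So the integrand is $\log d+O(1)$, and its $k$-th $E$-derivative is $O(d^{-k})$ for $k\ge1$. Finally $(\beta-\beta_0)/(2\hb)=\frac12\hb(\beta_1(1)+O(d))$ is real, and its derivatives are $O(\hb)$. The corollary follows on exponentiating.
\end{proof}

\section{Proofs of the lemmas in \S\ref{sec:Sc}}\label{sec:PfSc}

\subsection{WKB solutions}\label{outer}
We use the Liouville--Green method in the form of \cite[Chapters 6 and 10]{Ol2}. If $\Theta'=p\ne0$, then $u=p^{-1/2}e^{i\Theta/\hb}$ solves $\hb^2u''+\cK[p]u=0$, where
\[
\cK[p]=p^2+\frac{\hb^2}2\{\Theta,z\}.
\]
The function $u(1+e)$ solves $\hb^2\psi''+P\psi=0$ provided that
\begin{equation}\label{volt}
e(z)=\frac1{2i\hb}\int_z^\infty\frac{P-\cK[p]}{p}(s)\,\Big(1-e^{2i(\Theta(s)-\Theta(z))/\hb}\Big)(1+e(s))\,ds .
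\end{equation}
Call a path \emph{progressive} if $\Im\Theta$ is nondecreasing on it. On such a path, iteration of \eqref{volt} gives
\begin{equation}\label{voltb}
|e|\le\exp\Big(\frac1\hb\int\frac{|P-\cK[p]|}{|p|}\,|ds|\Big)-1 .
\end{equation}

Consider either $P=E-U$ to the right of $\xi(y_0/2)$, or $P=Q$ to the right of $y_0/2$. The equation $\cK[p]=P$ has a unique formal solution $\sum\hb^{2j}p_j$ with $p_0=\sqrt P$. By induction, $p_j$ is a linear combination of terms $P^{1/2-j}\prod_i(P^{(k_i)}/P)$ with $\sum k_i=2j$. Let $p^N=\sum_{j\le N}\hb^{2j}p_j$. Then
\[
p_j=O(|z|^{-2j})\quad(j\ge1),\qquad P-\cK[p^N]=O(\hb^{2N+2}|z|^{-2N-2}),
\]
and the same bounds hold for all $E$-derivatives. Put
\[
\Theta^N=\Theta_0-\sum_{j=1}^N\hb^{2j}\int_z^\infty p_j .
\]
For $P=E-U$, the primitive $\Theta_0$ of $p_0$ is normalized by $\Theta_0-\sqrt Ez\to0$ at $+\infty$. For $P=Q$ we take $\Theta_0=\Phi_0$, and we write $q^N,\Phi^N$ in place of $p^N,\Theta^N$.

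Let $\Pi=\{y_0/2\le\Re y\le y_0,\ 0\le\Im y\le\eta\}$. We need progressive paths from the points of $\Pi$ and of $\xi(\Pi)$. If $\eta=0$ we use the real axis. For Weber's equation we use horizontal rays. These are progressive because $q^N$ is real on the real axis and $\Re(q^N)'>0$.

For $P=E-U$ and small $\eta,\hb$, Taylor's formula and (a), (b) give
\[
\Re p^N\ge c_1,\qquad |\Im p^N(x+is)|\le C_1\,s\,\la x\ra^{-2}\quad(s\ge0),
\]
where $c_1,C_1$ depend only on $V$. Hence the path $x+is(x)$ with $s'=(C_1/c_1)\la x\ra^{-2}s$ is progressive. If it starts in $\xi(\Pi)$, it stays in $0\le\Im z\le K\eta$ for some $K$ that depends only on $V$. This is our choice of $K$.

On these paths the $E$-derivatives of $\Theta^N(s)-\Theta^N(z)$ are $O(|s|)$. So the $k$-th $E$-derivative of the kernel in \eqref{volt} is $O(\hb^{2N+1-k}|s|^{k-2N-2})$, which is integrable for $k\le2N$. Differentiating \eqref{volt} in $E$ and once in $z$, and using the differential equation for the higher $z$-derivatives, we obtain
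\begin{equation}\label{wkb}
E^{-1/4}f=(p^N)^{-1/2}e^{i\Theta^N/\hb}(1+e),\qquad w_+=(q^N)^{-1/2}e^{i\Phi^N/\hb}(1+\tilde e),
\end{equation}
on $\xi(\Pi)$ and on $\Pi$, respectively. For $k\le2N$, the derivatives $\partial_E^k\partial_z^j$ of $e$ and $\tilde e$ are $O(\hb^{2N-k-j})$.

The solutions in \eqref{wkb} are identified by their behavior at the end of the path. Indeed, the usual Jost integral equation on horizontal lines shows that $f\sim e^{i\sqrt Ez/\hb}$ throughout the strip. For $w_+$ see the appendix.

\subsection{Proof of Lemma~\ref{match}}
The bound on $w_+$ follows from \eqref{wkb}. Let $\tilde q=\xi'\cdot p^N\circ\xi$. The chain rule for the Schwarzian and \eqref{nf} give
\[
\cK[\tilde q]=\xi'^2\,\cK[p^N]\circ\xi+\frac{\hb^2}2\{\xi,y\}=Q+O(\hb^{2N+2})=\cK[q^N]+O(\hb^{2N+2})
\]
on $\Pi$, with all derivatives in $(y,E)$. The functions $\tilde q$ and $q^N$ have bounded derivatives and are close to $\sqrt Q$. Dividing by $\tilde q+q^N$, we get for every $l$
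\[
\|\tilde q-q^N\|_{C^l}\le C_l\hb^2\|\tilde q-q^N\|_{C^{l+2}}+C_l\hb^{2N+2}.
\]
After $N+1$ iterations, $\tilde q-q^N=O(\hb^{2N+2})$ in every $C^l$. Thus $\Phi^N-\Theta^N\circ\xi$ is constant on $\Pi$ up to $O(\hb^{2N+2})$.

Consider its value at $y_0$, computed for $V$ and the map of Proposition~\ref{NF}. As $N\to\infty$ this defines a formal series in $\hb^2$ whose coefficients are real and smooth in $E$. Let $J_+$ be a Borel sum of this series. By (a), we have $\Phi^N-\Theta^N\circ\xi=J_++O(\hb^{2N+2})$ on $\Pi$ for every approximation. Since $N$ is arbitrary, \eqref{wkb} shows that $e_+$ and $e_+'$ are negligible. At $\hb=0$, \eqref{Phi0} and \eqref{eik} give \eqref{J0}.

For $J_-$ and $F_-$, apply the same argument to $U(-x)$ and $-\xi(-y)$. If $\check f$ is the Jost solution at $+\infty$ for $U(-x)$, then $g(z)=\overline{\check f(-\bar z)}$. \qed

\subsection{Proof of Lemma~\ref{prop}}
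Let $\hb^2w''+Qw=0$ on the line $y=s+i\eta$, and put $\cN=(|Q|+\hb)|w|^2+\hb^2|w'|^2$. Then
\[
\partial_s\cN=(\partial_s|Q|)\,|w|^2+2\Re\big[(|Q|+\hb-Q)\,w\,\overline{w'}\big].
\]
Since $\big||Q|-Q\big|=2|Q|^{1/2}|\Im\sqrt Q|$, it follows that
\[
\frac{|\partial_s\cN|}{\cN}\le\frac{|Q'|}{|Q|+\hb}+\frac1{\sqrt{|Q|+\hb}}+\frac2\hb\,|\Im\sqrt Q| .
\]
The first two terms are at most $C\sum_\pm(|y\pm\sqrt\beta|+\hb)^{-1}$, so their integral is $O(\log(1/\hb))$. Hence the propagator between any two points $s,s'$ of the segment satisfies
\[
\|T_0(s,s')\|\le C\hb^{-C}\exp\Big(\frac1\hb\Big|\int_s^{s'}|\Im\sqrt Q|\Big|\Big).
\]
The exponent is additive over adjacent intervals. Duhamel's formula and Gronwall's inequality therefore give the same bound for $T$, and the bound $O(\hb^\infty)e^{D/\hb}$ for $T-T_0$. Each $E$-derivative, again computed by Duhamel's formula, costs only a fixed power of $\hb^{-1}$. \qed

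\section{The case $E>1$: analytic potentials}\label{sec:An}

\subsection{Fourier decay}
We shall use the interpolation inequality
\begin{equation}\label{LK}
\|u^{(k)}\|_\infty\le C_l\big(|I|^{-k}\|u\|_\infty+\|u\|_\infty^{1-k/l}\|u^{(l)}\|_\infty^{k/l}\big),\qquad k<l,
\end{equation}
for functions on an interval $I$.

\begin{Lemma}\label{four}
Let $V$ be admissible and satisfy \eqref{hat}, where $\om$ is a weight or $\om(t)=\kappa t$.

{\rm(i)} For $\tau>0$ and $|\zeta|\ge1$ we have $|\widehat V^{(k)}(\zeta)|\le C_{k,\tau}\,e^{-(1-\tau)\om(|\zeta|)}$.

{\rm(ii)} Let $\chi$ have bounded derivatives of all orders and equal $1$ on $[-2,2]$. Suppose that $0<s\le1$ and that $s|\zeta|\le\frac12\om(|\zeta|)$ on $\operatorname{supp}\chi$. Then the function with Fourier transform $\chi\widehat V$ is holomorphic and satisfies \eqref{symb} for $|\Im z|\le s$, with constants independent of $s$ and of the support of $\chi$.
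\end{Lemma}

\begin{proof}
Since $(x^lV)^{(l)}\in L^1$, every derivative of $\widehat V$ is bounded for $|\zeta|\ge1$. Now (i) follows from \eqref{LK} on unit intervals, with $l$ large.

For (ii), split off the frequencies $|\zeta|\le2$ by a smooth cutoff. That part is the convolution of $V$ with an entire function which is Schwartz on horizontal lines, so it satisfies \eqref{symb}. By (i), the other part is Schwartz on each line of the strip, uniformly.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
\emph{1 implies 2.} For real $u$, consider the Fourier transform of $V(x)e^{-(x-u)^2}$. It is $O(\la u\ra^{-1-\rho})$, and a shift of contour shows that it is also $O(e^{-c|\zeta|})$. Take a weighted geometric mean of the two bounds and integrate in $u$. This gives \eqref{hat} with $\om(t)=\kappa t$ for some $\kappa>0$.

By Lemma~\ref{four} with $\chi=1$, $V$ satisfies \eqref{symb} in a fixed strip. Take the holomorphic $\xi$ of Proposition~\ref{NF}. If $\delta$ is small and $\beta<0$, then $(V,\xi)$ is an approximation of width $\sqrt{-\beta}$, and Proposition~\ref{comp} gives \eqref{mult}. For $\beta\ge0$, Theorem~\ref{T1} applies.

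\smallskip
\emph{2 implies 3.} We have $\beta_0(E)<0$ for $E$ slightly larger than $1$.

\smallskip
\emph{3 implies 1.} Fix the energy $E$ of statement 3. Put $P=E-V$, $s=\int_0^x\sqrt P$, $v=P^{1/4}$ and $k=1/\hb$. Then $u=v\psi$ solves
\[
-u_{ss}+\widetilde Vu=k^2u,\qquad \widetilde V=v_{ss}/v=O(\la s\ra^{-3-\rho}).
\]
This operator has no negative eigenvalues, because $v$ is a positive solution for $k=0$. Its right reflection coefficient $r$ satisfies $|r(k)|=|\cS_{21}(E,1/|k|)|\le Ce^{-c|k|}$.

We also have $\sup|r|<1$. Indeed, $\cN=P|f|^2+\hb^2|f'|^2$ satisfies $|\cN'|\le|P'|\,\cN/P$. Its limits at $+\infty$ and $-\infty$ are $2E$ and $2E(1+|\cS_{21}|^2)/|\cS_{11}|^2$. So $|\cS_{11}|$ is bounded below for all $\hb>0$.

We now use the Marchenko equation \cite{DT}. For a real potential $\widetilde V$ with $\int(1+s^2)|\widetilde V|<\infty$ and no bound states, it reads as follows. Let $\Omega(t)=\pi^{-1}\int r(k)e^{2ikt}\,dk$. There is a continuous kernel $A(s,\cdot)\in L^1\cap L^\infty(0,\infty)$ such that $\widetilde V(s)=-\partial_sA(s,0)$ and
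\begin{equation}\label{mar}
\Omega(s+t)+A(s,t)+\int_0^\infty\Omega(s+t+t')A(s,t')\,dt'=0,\qquad t\ge0 .
\end{equation}

For $s$ in a thin strip around $\R$, the function $r(k)e^{2iks}$ is holomorphic in $s$ with values in $L^1\cap L^\infty$. It is bounded in $L^1$, and its $L^\infty$ norm is at most some $\vartheta<1$. By Plancherel's theorem, the integral operator in \eqref{mar} is then holomorphic in $s$, with norm at most $\vartheta$ on $L^2(0,\infty)$. Also $\Omega(s+\cdot)$ is holomorphic and bounded in $L^2$. So $A(s,\cdot)$ extends to a bounded holomorphic $L^2$-valued function. By \eqref{mar} at $t=0$, $A(s,0)$ is bounded and holomorphic in the strip. Hence so is $\widetilde V$, in a thinner strip.

The equation $v_{ss}=\widetilde Vv$ now extends $v$ and $v_s$ boundedly to that strip. In a still thinner one we have $\Re v^{-2}\ge c>0$. There $x(s)=\int_0^sv^{-2}$ satisfies $|x(s)-x(s')|\ge c|s-s'|$, so it is univalent and its image contains a strip around $\R$. On that strip, $V=E-v^4$ is bounded and holomorphic. \qed

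\section{The case $E>1$: the threshold}\label{sec:Th}

Throughout this section,
\[
\eps=E-1,\qquad n=\eps/\hb,\qquad \lam=2\sqrt\eps/\hb,\qquad m'=\sqrt{1-m^2}.
\]
Thus $\lam\sqrt\eps=2n$ and $\Lambda=\inf_m\om(m\lam)/(nG(m))$. Since $G(m)=\arcsin m+mm'$, we have
\begin{equation}\label{G}
2mm'\le G(m)\le2m,\qquad G(m)+G(m')=\frac\pi2+2mm' .
\end{equation}
We shall work along sequences on which
\begin{equation}\label{seq}
\eps\to0,\qquad \hb\to0,\qquad n/\log(1/\hb)\to\infty .
\end{equation}
Then powers of $\hb$ are $e^{o(n)}$, while $e^{-cn}=O(\hb^\infty)$ for every $c>0$. Moreover $|\cR_W|=e^{-n(\pi/2+o(1))}$.

\subsection{Solutions on level curves}
Let $U$ be real on $\R$ and holomorphic for $|\Im z|\le\sqrt\eps$. Assume that it satisfies \eqref{symb} there, uniformly, and that it differs on $\R$ from a fixed admissible potential by $O(\hb^\infty)$ in $C^2$. Put $P=E-U$ and $\Theta(z)=\int_0^z\sqrt P$.

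\begin{Lemma}\label{level}
Assume \eqref{seq} and fix $m\in(0,1]$. The level curve $\gamma$ of $\Im\Theta$ through $im'\sqrt\eps$ is a graph over $\R$ of slope at most $1$, lying in $\Im z\ge0$. It has a highest point $z_*=(im'+o(1))\sqrt\eps$. On $\gamma$,
\[
2\Im\Theta/\hb=n\,(G(m')+o(1)),\qquad |P|\ge c\big(\eps+\min(|z|^2,1)\big).
\]
Let $B$ be holomorphic and $O(\hb^\infty)\la z\ra^{-2}$ in the strip $0\le\Im z\le\Im z_*$. Then the Jost solutions for $U+B$ satisfy, uniformly on $\gamma$,
\[
f=c_+P^{-1/4}e^{i\Theta/\hb}(1+o(1)),\qquad g=c_-P^{-1/4}e^{i\Theta/\hb}(1+o(1)),
\]
where $|c_\pm|=E^{1/4}$. For $m=1$ the curve is $\R$, and $B$ need not be holomorphic.
\end{Lemma}

\begin{proof}
For $|s|\le\sqrt\eps$, Taylor's formula in $s$ gives $P(is)=\eps-s^2+o(\eps)$ and
\[
\Re P(x+is)\ge\eps-s^2+c\min(x^2,1)-o(\eps).
\]
Restrict to $|s|\le\frac12(1+m')\sqrt\eps$, where $\Re P\ge c(\eps+\min(x^2,1))$. There
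\[
\Im\Theta(x+is)=\int_0^s\Re\sqrt{P(x+it)}\,dt,\qquad \Re\sqrt P\ge\sqrt{\Re P}.
\]
So $\Im\Theta$ increases strictly in $s$. For $s\ge0$ it is at least $\frac\eps2(G(s/\sqrt\eps)-o(1))$, with equality at $x=0$. Hence $\gamma$ is a graph of height at most $(m'+o(1))\sqrt\eps$. For $m<1$, the term $c\min(x^2,1)$ shows that the height is less than $m'\sqrt\eps$ unless $x=o(\sqrt\eps)$. This gives the claim about $z_*$. The slope is $-\tan\arg\sqrt P$, and $|\arg\sqrt P|<\pi/4$.

The curve is progressive in both directions. Apply \eqref{volt} with $p=\sqrt P$ and the coefficient $P-B$, from $+\infty$ for $f$ and likewise from $-\infty$ for $g$. The exponent in \eqref{voltb} is at most
\[
C\hb\int_\gamma\Big(\frac{|P''|}{|P|^{3/2}}+\frac{|P'|^2}{|P|^{5/2}}\Big)|dz|+O(\hb^\infty)\le\frac{C\hb}{\eps}=o(1).
\]
Finally, $\Theta-\sqrt Ez$ has real limits at $\pm\infty$, which gives $|c_\pm|=E^{1/4}$.
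\end{proof}

For two potentials $U_1,U_2$, integration of $W[f_1,g_2]'$ over $\R$ gives
\begin{equation}\label{diff}
\cR[U_2]-\cR[U_1]=\frac1{2i\hb\sqrt E}\int(U_2-U_1)\,f_1g_2\,dx .
\end{equation}
Let $B$ and $\widetilde B$ be as in Lemma~\ref{level}. Moving the contour to $\gamma$, we obtain
\begin{equation}\label{diffb}
\big|\cR[U+\widetilde B]-\cR[U+B]\big|\le e^{-n(G(m')-o(1))}\,\sup_{z\in\gamma}\,\la z\ra^2|\widetilde B(z)-B(z)| .
\end{equation}

\subsection{Proof of part 1 of Theorem~\ref{T2}}
We may assume that $\nu\le1$. From $\Lambda\ge1$ we get $n\le\om(\lam)$. Since $\om(t)\le C\la t\ra^\theta$, it follows that
\[
\sqrt\eps\le C\hb^\sigma,\qquad \sigma=\frac{1-\theta}{2-\theta}.
\]
If one of the estimates in \eqref{mult} failed, it would fail along a sequence with $\hb\to0$. By part 2 of Theorem~\ref{T1}, that sequence satisfies \eqref{seq}. So it suffices to prove the estimates along such sequences.

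Choose $m_0>0$ with $8K(2m_0)^{1-\theta}\le1$. Then take a small $\tau=(1-m_0)/\ell\le m_0$, with $\ell$ an integer, and put $m_j=m_0+j\tau$. For $0\le j\le\ell$, let $\chi_j$ be an even smooth cutoff that equals $1$ for $|\zeta|\le m_j\lam$ and $0$ for $|\zeta|\ge m_{j+1}\lam$. Define $\widehat V_j=\chi_j\widehat V$ and $V_{\ell+1}=V$.

\smallskip
\emph{The low frequencies.} If $|\zeta|=m\lam$ with $m\le2m_0$, then
\[
2K\sqrt\eps\,|\zeta|=4Kmn\le\tfrac12m^\theta\om(\lam)\le\tfrac12\om(|\zeta|).
\]
By Lemma~\ref{four}, $V_0$ satisfies \eqref{symb} for $|\Im z|\le2K\sqrt\eps$. Since $\lam\ge\hb^{-1/2}$, the difference $V_0-V$ is $O(\hb^\infty)$ in the Schwartz topology. Let $\eta=\sqrt{-\beta}\le2\sqrt\eps$.

Multiply $\xi$ by a cutoff equal to $1$ near $[-y_0,y_0]$, and truncate its Fourier transform in $y$ smoothly at frequency $\hb^{-\sigma}$. This changes $\xi$ by a negligible amount on $[-y_0,y_0]$. The new $\xi$ is entire, with bounded derivatives for $|\Im y|\le\eta$.

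The remainder $R$ in \eqref{nf}, for $V_0$ and the new $\xi$, is holomorphic with bounded derivatives on the rectangle in (c). All its derivatives are negligible on the real axis. As $\eta\le C\hb^\sigma$, Taylor's formula shows that they are negligible on the rectangle. Thus $(V_0,\xi)$ is an approximation of width $\eta$, and Proposition~\ref{comp} gives
\begin{equation}\label{low}
\cR[V_0]=\cR_W(1+\Oh).
\end{equation}

\smallskip
\emph{The high frequencies.} Let $B_j=V_{j+1}-V_j$. For $j<\ell$, its Fourier transform is supported in $m_j\lam\le|\zeta|\le(m_j+2\tau)\lam$, and we put
\[
\Sigma_j=\{|\Im z|\le(m_j'+\tau)\sqrt\eps\}.
\]
For $j=\ell$ the support lies in $|\zeta|\ge\lam$, and we put $\Sigma_\ell=\R$. By Lemma~\ref{four}(i) and the hypothesis $\om(m_j\lam)\ge(1+\nu)nG(m_j)$,
\begin{equation}\label{Bj}
\la z\ra^2|B_j(z)|\le\exp\Big(-n\big[(1+\nu)G(m_j)-2m_jm_j'-C_0\tau\big]\Big),\qquad z\in\Sigma_j,
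\end{equation}
where $C_0$ is an absolute constant. Fix $\tau$ so small that $c_0=\frac12(\nu G(m_0)-C_0\tau)>0$.

By \eqref{G}, the right side of \eqref{Bj} is at most $e^{-2c_0n}$. The strips $\Sigma_j$ decrease with $j$. So $V_j-V_0$ and $V_{j+1}-V_0$ are $O(\hb^\infty)\la z\ra^{-2}$ on $\Sigma_j$, and \eqref{diffb} applies with $U=V_0$ and $m=m_j$. Combining it with \eqref{Bj} and the identity in \eqref{G}, we find
\[
|\cR[V_{j+1}]-\cR[V_j]|\le\exp\Big(-n\Big[\frac\pi2+\nu G(m_j)-C_0\tau-o(1)\Big]\Big).
\]
Summing over $j$, we see that $\Delta=\cR[V]-\cR[V_0]$ satisfies $|\Delta|\le e^{-n(\pi/2+c_0)}$.

With the cutoffs held fixed, the same bound holds at all energies within $\hb$ of $E$, because the exponents change only by $o(n)$. All derivatives of $\Delta$ are bounded, by Proposition~\ref{comp}(i) applied to $V$ and to $V_0$. Hence \eqref{LK}, with $l$ large, gives $|\partial_E^k\Delta|\le e^{-n(\pi+c_0)/2}$ for each $k$, far enough along the sequence. So $\Delta/\cR_W$ is negligible. Together with \eqref{low} and the formula for $\cS_{11}$, this proves \eqref{mult}. \qed

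\subsection{Proof of parts 2 and 3 of Theorem~\ref{T2}}
\emph{Reduction.} We claim that, after passing to a subsequence, \eqref{seq} holds and there are fixed $m\in(0,1)$ and $\tau\in(0,m/2)$ with
\begin{equation}\label{gap}
\om((m+2\tau)\lam)\le(G(m)-6\tau)\,n .
\end{equation}
In part 3 we take $\om\equiv0$, $m=\frac12$ and $\tau$ small.

In part 2, assume $\nu\le\frac12$. At each point of the sequence choose $\tilde m\in(0,1]$ with $\om(\tilde m\lam)\le(1-\frac\nu2)nG(\tilde m)$, taking $\tilde m=1$ whenever $\om(\lam)\le n$. Then $\tilde m^\theta\om(\lam)\le2\tilde mn$. This has two consequences. First, $\tilde m^{1-\theta}\ge\frac12$. Second, $\om(\lam)\le2n$. As $\om(\lam)\ge\min(1,n)^{\theta/2}\om(\hb^{-1/2})$, the latter forces $n\ge\frac12\om(\hb^{-1/2})$ for small $\hb$, which gives \eqref{seq}. Along a subsequence, $\tilde m\to m_\infty>0$. Then \eqref{gap} holds with $m=m_\infty-3\tau$ and $\tau$ small.

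\begin{Lemma}\label{hump}
Assume \eqref{seq} and \eqref{gap}. Let $U$ be admissible with $\widehat U\in C_c^\infty$. Far enough along the sequence there are real functions $b$, with $\widehat b\in C_c^\infty$ and $b(x)=O(x^3)$ at $0$, such that $b\to0$ in the Schwartz topology,
\[
\sup_\zeta e^{\om(|\zeta|)}|\widehat b(\zeta)|\to0,\qquad\text{and}\qquad |\cR[U+b]|\ge e^{-n(\pi/2-2\tau)} .
\]
\end{Lemma}

\begin{proof}
Take $\gamma$ and $z_*$ from Lemma~\ref{level}. The tangent to $\gamma$ at $z_*$ is horizontal, so
\[
\mu=2\sqrt{P(z_*)}/\hb=(m+o(1))\lam
\]
is real. Choose $\varphi$ with $\widehat\varphi\in C_c^\infty(-1,1)$ and $\int\varphi=1$, and put
\[
b_0(z)=e^{n(2mm'-G(m)+3\tau)}\,z^3\,e^{-i\mu(z-z_*)}\,\varphi\big(\tau\lam(z-z_*)\big).
\]
The function $\widehat b_0$ is supported in $|\zeta+\mu|\le\tau\lam$. Translation by $z_*$ contributes a factor of modulus $e^{\zeta\Im z_*}\le e^{-2n(m-\tau)m'+o(n)}$ there. Hence
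\[
|\widehat b_0^{(k)}|\le e^{-n(G(m)-5\tau-o(1))}\qquad\text{for each }k.
\]
By \eqref{gap}, $b_0=O(\hb^\infty)$ in the Schwartz topology, and $\sup e^{\om}|\widehat b_0|\to0$.

Let $f,g$ be the Jost solutions for $U$. We compute $\int b_0fg$ by moving the contour to $\gamma$ and using the variable $s=\tau\lam\Re(z-z_*)$. On $\gamma$ we have $|fg(z)|\le C|fg(z_*)|$ and $|z|\le C|z_*|\la s\ra$. We also have $\Im(z-z_*)\le0$ and $\tau\lam<\mu$. The Paley--Wiener bound for $\varphi$ therefore gives
\[
\big|e^{-i\mu(z-z_*)}\varphi(\tau\lam(z-z_*))\big|\le C\la s\ra^{-5}.
\]
For bounded $s$ we have $|z-z_*|=O(1/\lam)=o(\sqrt\eps)$, the slope of $\gamma$ is $o(1)$, and $\Theta''=O(1)$. Since $\hb\lam^2=4n\to\infty$, Lemma~\ref{level} yields
\[
fg(z)=fg(z_*)\,e^{i\mu(z-z_*)}(1+o(1)).
\]
By dominated convergence,
\[
\int b_0fg\,dx=e^{n(2mm'-G(m)+3\tau)}\,\frac{z_*^3\,fg(z_*)}{\tau\lam}\,(1+o(1)).
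\]
Now $|fg(z_*)|=e^{-n(G(m')+o(1))}$. By \eqref{G}, the integral has modulus $e^{-n(\pi/2-3\tau+o(1))}$.

Let $b_1$ be whichever of $\Re b_0$, $\Im b_0$ on $\R$ gives the larger integral against $fg$. The function $H(t)=\cR[U+tb_1]$ is entire in $t$. By \eqref{diff},
\[
|H'(0)|\ge e^{-n(\pi/2-3\tau+o(1))}.
\]
Also $H$ is bounded for $|t|\le2$, by Theorem~\ref{T1} and by \eqref{diff} with Lemma~\ref{level} on the real line. So its derivatives are bounded on $[0,1]$. If $|H|<e^{-n(\pi/2-2\tau)}$ on all of $[0,1]$, then \eqref{LK} with $k=1$ and $l$ large contradicts the lower bound for $H'(0)$. Hence $b=tb_1$ has the required properties for some $t\in[0,1]$.
\end{proof}

To finish, choose an even $\widehat U_0\ge0$ in $C_c^\infty$, scaled so that $U_0(0)=1$ and $U_0''(0)=-2$. Then $U_0$ is admissible. Define $U_l=U_{l-1}+b^{(l)}$ by applying Lemma~\ref{hump} to $U_{l-1}$ at a point $(E_{j_l},\hb_{j_l})$ of the sequence. Take $j_l$ so large that:
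\begin{itemize}
\item $|\widehat{b^{(l)}}|\le2^{-l}e^{-\om}$, and the first $l$ Schwartz seminorms of $b^{(l)}$ are at most $2^{-l}$;
\item $|b^{(l)}|\le2^{-l-1}(1-U_0)$ on $\R$;
\item at each of the points chosen earlier, $|\cR|$ changes by at most the fraction $2^{-l-1}$ of the lower bound obtained there.
\end{itemize}
The last condition can be met because $\cR$ is continuous on $L^1$ for fixed $E$ and $\hb$.

The limit $V=\lim U_l$ is admissible and satisfies \eqref{hat}. At the chosen points, $|\cR[V]|\ge\frac12e^{-n(\pi/2-2\tau)}$. By Theorem~\ref{T1}, $|\cS_{21}/\cS_{W,21}|=(1+o(1))|\cR[V]/\cR_W|$. This is at least $e^{\tau n}$ for large $l$, and so it tends to infinity. \qed

\section{Appendix: Weber functions}

Let $\phi=\arg\Gamma(\frac12+ia)$. The equation $u''=(a-X^2/4)u$ has the solution $\mathsf E(a,X)$ of \cite[\S\S19.17--19.21]{AS}, which satisfies
\[
\mathsf E(a,X)\sim\sqrt{2/X}\,\exp i\Big(\frac{X^2}4-a\log X+\frac\phi2+\frac\pi4\Big),\qquad \Re X\to+\infty .
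\]
It is a constant multiple of the parabolic cylinder function $\mathsf U(ia,Xe^{-i\pi/4})$, so this asymptotic formula holds in every horizontal strip. For real $X$, the connection formula \cite[19.18.3]{AS} can be written as
\[
\mathsf E(a,X)=i\sqrt{1+e^{2\pi a}}\;\overline{\mathsf E(a,-X)}-ie^{\pi a}\,\mathsf E(a,-X).
\]
With $X=y\sqrt{2/\hb}$ we have $\mathsf E(a,X)=(2\hb)^{1/4}(\hb/2)^{ia/2}e^{i\phi/2+i\pi/4}\,w_+(y)$. Using $|\Gamma(\frac12+ia)|^2=\pi/\cosh\pi a$, we obtain
\[
w_+=t_0^{-1}w_--ie^{\pi a}\,\bar w_-,\qquad t_0=\frac1{\sqrt{2\pi}}\,\Gamma\big(\tfrac12+ia\big)\,e^{-\pi a/2}\,(\hb/2)^{ia}.
\]
Since $W[\bar w_-,w_-]=2i/\hb$, it follows that
\[
\tfrac\hb{2i}W[\bar w_-,w_+]=t_0^{-1},\qquad \tfrac\hb{2i}W[w_+,w_-]=-ie^{\pi a}.
\]
These are the identities used in Proposition~\ref{comp}.

\end{document}
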